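\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\BVT}{BVT}
\DeclareMathOperator{\Bin}{Bin}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\let\phi\varphi

\title[Exactness and ideal Bernoulli Voronoi tessellations]{Exactness and nowhere amenable ideal Bernoulli Voronoi tessellations}
\author{Claude}
\date{Autonomous unpublished manuscript}

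\begin{document}

\begin{abstract}
We prove that every nonexact countable group has a proper left-invariant metric whose Bernoulli Voronoi tessellations converge, at low intensity, to a nowhere amenable invariant random equivalence relation. Hence a countable group is exact if and only if all of its ideal Bernoulli Voronoi tessellations are amenable. We also construct a Cayley graph on which every ideal Bernoulli Voronoi tessellation is nowhere amenable. This strengthens a theorem of Jard\'on-S\'anchez, Mellick, Poulin and Wr\'obel, and answers one of their questions in the negative, even for word metrics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an infinite countable group $\Gamma$. It acts by left translation on the compact space $\mathcal E$ of equivalence relations on $\Gamma$, and an invariant Borel probability measure $\rho$ on $\mathcal E$ is called an \textbf{invariant random equivalence relation (IRE)}. It is \textbf{finite} if all classes are almost surely finite. For a sequence $\lambda=(\lambda_k)$ of Borel maps $\mathcal E\to\Prob(\Gamma)$, put
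\[
Y_\lambda=\big\{R\in\mathcal E:\ \|g.\lambda_k^{g^{-1}.R}-\lambda_k^R\|_1\to0\text{ for all }g\in[e]_R\big\}.
\]
The IRE $\rho$ is \textbf{amenable} if $\rho(Y_\lambda)=1$ for some $\lambda$. We call it \textbf{nowhere amenable} if $\rho(Y_\lambda)=0$ for every $\lambda$.

Given a proper left-invariant metric on $\Gamma$, the Voronoi cells of a Bernoulli subset of intensity $p$ form a finite IRE $\BVT_p$. A weak limit of $\BVT_{p_n}$ with $p_n\to0$ is an \textbf{ideal Bernoulli Voronoi tessellation (IBVT)}.

Jard\'on-S\'anchez, Mellick, Poulin and Wr\'obel \cite[Theorems 1.1 and 1.2]{JMPW} proved that $\Gamma$ is exact precisely when all weak limits of finite IREs on $\Gamma$ are amenable. In particular, IBVTs of exact groups are amenable. Their examples on nonexact groups come from sparse random packings by specially chosen tiles, and they ask whether IBVTs are amenable on every group \cite[Question 1]{JMPW}. We show that on every nonexact group amenability already fails for a Voronoi tessellation, and that it fails almost everywhere.

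\begin{theorem}[see Section \ref{sec:nonexact}]\label{thm:A}
Every nonexact countable group has a proper left-invariant metric for which $\BVT_p$ converges, as $p\to0$, to a nowhere amenable IRE.
\end{theorem}

The balls of this metric are assembled from small scale expanders. Balls are closed under inversion and expansion is a one-sided property, so the main step is to find small scale expanders which contain a symmetric subset of definite density. Together with \cite[Theorem 1.2]{JMPW} we obtain the following.

\begin{corollary}
The following are equivalent for an infinite countable group $\Gamma$.
\begin{enumerate}
\item $\Gamma$ is exact.
\item Every IBVT of every proper left-invariant metric on $\Gamma$ is amenable.
\item No IBVT of a proper left-invariant metric on $\Gamma$ is nowhere amenable.
\item No weak limit of finite IREs on $\Gamma$ is nowhere amenable.
\end{enumerate}
\end{corollary}

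For a word metric, the unit ball determines all other balls, and one might still hope for a positive answer. Our second result rules this out.

\begin{theorem}[see Section \ref{sec:word}]\label{thm:B}
There is a finitely generated group $\Delta$ with a word metric all of whose IBVTs are nowhere amenable. For every finitely generated group $\Lambda$, the group $\Delta\times\Lambda$ also has such a word metric.
\end{theorem}

We build $\Delta$ from lamplighter groups over the Grigorchuk group. The generators are chosen so that, for a typical element of any large ball, the lamp at the position of the lamplighter takes its value near a small scale expander.

Both theorems rest on a criterion in terms of balls. The criterion also shows that the metric in Theorem \ref{thm:A} cannot always be a word metric: take $\Gamma=M*\ZZ$ with $M$ finitely generated and nonexact.

\begin{theorem}[see Theorem \ref{thm:criterion} and Proposition \ref{prop:free}]\label{thm:C}
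All IBVTs of a word metric are amenable if and only if its balls form a hyperfinite family. This is the case for every word metric on a free product of two nontrivial finitely generated groups, and for some word metric on $\Delta$.
\end{theorem}

In particular, amenability of IBVTs depends on the generating set.

\medskip\noindent
\textbf{Earlier work.}
Low-intensity Voronoi tessellations were studied by Bhupatiraju \cite{Bh} and by D'Achille, Curien, Enriquez, Lyons and \"Unel \cite{DCELU}. Their amenability is an ingredient in the fixed price theorem of Fr\k{a}czyk, Mellick and Wilkens \cite{FMW}. Bevilacqua and Bowen \cite{BB} proved a counterpart of the positive half of \cite{JMPW} for infinite measure preserving actions. D'Achille and Khezeli \cite{DK} gave convergence criteria and a Cayley graph with distinguishable cells, which bear on the other two questions of \cite{JMPW}. We know of no earlier nonamenable IBVT.

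The idea of placing small scale expanders at the points of a Bernoulli set is taken from \cite{JMPW}, where it is credited to Fr\k{a}czyk and Hutchcroft. Vague limits of infinite invariant measures are used as in \cite{FMW,BB}. The construction of $\Delta$ adapts the embedding method of Bartholdi and Erschler \cite{BE2} and uses their bounds on inverted orbits \cite{BE1}. Other borrowed arguments are credited where they occur.

\section{Preliminaries}

All metrics are proper and left-invariant. We write $|g|$ for the distance from $e$ to $g$, and $B_r$ for the closed ball of radius $r$ about $e$.

\subsection{Small scale expanders}
Let $S\subseteq\Gamma$ be finite and symmetric. For $F\subseteq D\subseteq\Gamma$ let $\partial_DF=\{(x,s)\in F\times S:xs\in D\setminus F\}$. We call $D$ an \textbf{$(S,\kappa,N)$-expander} if $|\partial_DF|\ge\kappa|F|$ for all $F\subseteq D$ with $|F|\le N$. Here $\kappa>0$, so a nonempty such set has more than $N$ elements.

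This property is preserved by left translations, disjoint unions, and enlarging $S$. An arbitrary union of $m$ such sets is an $(S,\kappa/m,N)$-expander, since one of them contains at least $|F|/m$ points of a given $F$. We use nonexactness only through the next result.

\begin{theorem}[Brodzki--Niblo--\v Spakula--Willett--Wright \cite{ULA}, Elek \cite{El}]\label{thm:ULA}
If $\Gamma$ is nonexact, there are $S$ and $\kappa>0$ such that $\Gamma$ contains a nonempty finite $(S,\kappa,N)$-expander for every $N$.
\end{theorem}

See \cite[Theorem 2.3]{JMPW} for this formulation when $\Gamma$ is finitely generated. The general case follows because a nonexact group has a finitely generated nonexact subgroup \cite[Exercise 5.1.1]{BO}.

\subsection{Voronoi tessellations}
Let $\Pi\subseteq\Gamma$ contain each element independently with probability $p$. For each $g$ choose a nearest point $\chi(g)\in\Pi$. Ties may be broken by any rule, possibly random, for which the law of $(\Pi,\chi)$ is invariant. All our results hold for every such rule. The IRE $\BVT_p$ is the law of $\{(g,h):\chi(g)=\chi(h)\}$.

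A metric has \textbf{bounded jumps} if there is $J$ with $|B_r|\le J|\{g:|g|<r\}|$ for all $r>0$. Word metrics have bounded jumps. In this case, given $L>1$, the least $r$ with $p|B_r|\ge L$ satisfies
\begin{equation}\label{eq:scale}
L\le p|B_r|\le JL,\qquad \PP[\chi(e)\notin B_r]\le\exp(-L).
\end{equation}

\section{Amenability and the geometry of balls}

We consider two opposite properties that the balls of a metric may have.

\begin{definition}
A finite set $B\subseteq\Gamma$ is \textbf{$(S,\eps,K)$-hyperfinite} if there is a map $\pi\colon B\to\Gamma$ with $\pi(g)\in gK$ which cuts at most $\eps|B|$ pairs. Here $(g,s)\in B\times S$ is \textbf{cut} if $gs\in B$ and $\pi(gs)\ne\pi(g)$. The balls are \textbf{hyperfinite} if for every finite symmetric $S$ and $\eps>0$ there is a finite $K$ such that every ball is $(S,\eps,K)$-hyperfinite.

The balls are \textbf{carried by small scale expanders} if for every $\eps>0$ there are finite symmetric sets $S,K$ and constants $\kappa,b>0$ with the following property. For each $N$ and all sufficiently large $r$, some $(S,\kappa,N)$-expander $D$ satisfies
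\[
|D|\le b|B_r|\qquad\text{and}\qquad|B_r\setminus DK|\le\eps|B_r|.
\]
\end{definition}

\begin{theorem}\label{thm:criterion}
Consider a metric on $\Gamma$ with bounded jumps.
\begin{enumerate}
\item If the balls are carried by small scale expanders, every IBVT is nowhere amenable.
\item All IBVTs are amenable if and only if the balls are hyperfinite.
\end{enumerate}
\end{theorem}

To prove nonamenability we attach an expander to each cell and pass to the limit with both. The expander need not lie inside the cell.

\begin{lemma}\label{lem:core}
Suppose that $\BVT_{p_n}\to\rho$, and let $(\Pi_n,\chi_n)$ define $\BVT_{p_n}$. Let $D_n$ be finite $(S,\kappa,N_n)$-expanders with $N_n\to\infty$ and $\sup_np_n|D_n|<\infty$. Then for every finite symmetric $K$ and every $\lambda$,
\[
\rho(Y_\lambda)\le\liminf_n\PP[\chi_n(e)^{-1}\notin D_nK].
\]
\end{lemma}

\begin{proof}
We may assume that the probabilities on the right converge. Let $Z$ be the space of triples $(R,C,D)\in\mathcal E\times2^\Gamma\times2^\Gamma$ such that $C$ is empty or an $R$-class, and $C\cup D\ne\varnothing$. It is locally compact, and is covered by the translates of the compact open sets $\{e\in C\}$ and $\{e\in D\}$. Writing $R_n$ for the Voronoi relation, define invariant measures
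\[
\mu_n=\EE\sum_{x\in\Pi_n}\delta_{(R_n,\ \chi_n^{-1}(x),\ xD_n)}.
\]
We have $\mu_n(e\in C)=1$ and $\mu_n(e\in D)=p_n|D_n|$. So a subsequence converges vaguely to an invariant Radon measure $\mu$, whose restriction to $\{e\in C\}$ projects to $\rho$. For finite $F\neq\varnothing$, the compact open set $\{F\subseteq D,\ |\partial_DF|<\kappa|F|\}$ is $\mu_n$-null for large $n$, hence $\mu$-null. Integrating over level sets shows that $\mu$-almost every $D$ satisfies
\begin{equation}\label{eq:coarea}
\kappa\sum_{x\in D}\phi(x)\le\sum_{x\in D}\ \sum_{s\in S:\,xs\in D}|\phi(x)-\phi(xs)|\qquad\text{for all }0\le\phi\in\ell^1(D).
\end{equation}

Let $Z'$ be the invariant set of triples with $C\ne\varnothing$ and $\|g.\lambda_k^{g^{-1}.R}-h.\lambda_k^{h^{-1}.R}\|_1\to0$ for all $g,h\in C$. For $z\in Z'$ put $\eta_k^z=g.\lambda_k^{g^{-1}.R}$, where $g$ is the first element of $C$ in a fixed enumeration of $\Gamma$. Then $\|\eta_k^z-s.\eta_k^{s^{-1}.z}\|_1\to0$ for all $s\in\Gamma$.

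Let $Z''=Z'\cap\{e\in D\}$, a set of finite measure. For $z\in Z'$ and $x\in D$ put $\phi^z(x)=\eta_k^{x^{-1}.z}(x^{-1})$. Changing variables from $z$ to $x^{-1}.z$ in each summand gives $\int_{Z'}\sum_{x\in D}\phi^z(x)\,d\mu=\mu(Z'')$. Integrate \eqref{eq:coarea} for $\phi^z$ and make the same change of variables on the right. By dominated convergence,
\[
\kappa\,\mu(Z'')\le\sum_{s\in S}\int_{Z''}\|\eta_k^z-s.\eta_k^{s^{-1}.z}\|_1\,d\mu(z)\longrightarrow0.
\]
By invariance, $D=\varnothing$ almost everywhere on $Z'$. Therefore
\[
\rho(Y_\lambda)=\mu(Z'\cap\{e\in C\})\le\mu(e\in C,\ D\cap K=\varnothing)=\lim_n\PP[\chi_n(e)^{-1}\notin D_nK].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
(1) Let $\BVT_{p_n}\to\rho$ with $p_n\to0$. Fix $L>1$ and $\eps>0$, and choose $r_n$ as in \eqref{eq:scale}. As $r_n\to\infty$, for large $n$ the hypothesis gives $(S,\kappa,N_n)$-expanders $D_n$ with $N_n\to\infty$, $p_n|D_n|\le bJL$ and
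\[
\PP[\chi_n(e)^{-1}\notin D_nK]\le\exp(-L)+p_n|B_{r_n}\setminus D_nK|\le\exp(-L)+JL\eps.
\]
Apply Lemma \ref{lem:core}, let $\eps\to0$, and then let $L\to\infty$.

(2) Suppose that the balls are hyperfinite. Take $\rho,L,\eps,r_n$ as above, fix $S$, and let $\pi_n$ witness that $B_{r_n}$ is $(S,\eps,K)$-hyperfinite, with $e\in K$. For $g\in\Gamma$ and $x=\chi_n(g)$, put $\psi_n(g)=x\pi_n(x^{-1}g)$ if $x^{-1}g\in B_{r_n}$, and $\psi_n(g)=g$ otherwise. A union bound over the cut pairs gives
\[
\sum_{s\in S}\PP[(e,s)\in R_n,\ \psi_n(e)\ne\psi_n(s)]\le\delta:=2|S|\exp(-L)+JL\eps.
\]
The pairs $(R_n,\psi_n)$ lie in the compact space $\mathcal E\times\prod_ggK$, and their laws are invariant for the action $(h.\psi)(g)=h\psi(h^{-1}g)$. A subsequential limit $(R,\psi)$ is invariant and satisfies the same bound. Let $\lambda^R$ be the conditional law of $\psi(e)$ given $R$. By invariance, that of $\psi(s)$ is $s.\lambda^{s^{-1}.R}$. Hence
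\[
\sum_{s\in S}\EE\big[\one_{(e,s)\in R}\|s.\lambda^{s^{-1}.R}-\lambda^R\|_1\big]\le2\delta.
\]
Doing this for sets $S_k$ increasing to $\Gamma$, with $\delta\le2^{-k}$, shows that $\rho$ is amenable.

Conversely, suppose that the balls are not hyperfinite. Then there are $S\ni e$, $\eps>0$ and balls $B_{r_n}$ which are not $(S,\eps,S^n)$-hyperfinite. Starting from $D=B_{r_n}$, repeatedly remove a set $F\subseteq D$ with $|F|\le n$ and $|\partial_DF|<\eps|F|/4$. This standard procedure stops at an $(S,\eps/4,n)$-expander $D_n$. Split the removed sets into $S$-connected components and $D_n$ into singletons, and let $\pi$ select a point in each piece. It cuts at most $\eps|B_{r_n}|/2+|S||D_n|$ pairs, so $|D_n|\ge\eps|B_{r_n}|/(2|S|)$. In particular $|D_n|>n$, and $p_n=1/(2|B_{r_n}|)$ tends to zero. Moreover,
\[
\PP[\chi_n(e)^{-1}\in D_n]\ge p_n|D_n|(1-p_n)^{|B_{r_n}|}\ge\frac{\eps}{8|S|}.
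\]
By Lemma \ref{lem:core}, no subsequential limit of $\BVT_{p_n}$ is amenable.
\end{proof}

\section{Voronoi tessellations on nonexact groups}\label{sec:nonexact}

This section proves Theorem \ref{thm:A}. We produce symmetric sets of definite density in small scale expanders, and then use them, up to a negligible error, as the spheres of a metric.

\subsection{Symmetric sets in expanders}

\begin{lemma}\label{lem:sym}
Let $A\subseteq\Gamma$ be a nonempty finite $(S,\kappa,N)$-expander and put $H=\exp(16|S|/\kappa)$. Outside any given finite subset of $\Gamma$ there is a nonempty $(S,\kappa/(4H),N)$-expander $D$ with $|D|\le2|A|^2$ and $|D|\le2H|D\cap D^{-1}|$.
\end{lemma}

\begin{proof}
Choose $z$ such that $A^{-1}zA$ and $A^{-1}z^{-1}A$ avoid the given set. The function
\[
w=\sum_{a\in A}\big(\one_{a^{-1}zA}+\one_{a^{-1}z^{-1}A}\big)
\]
satisfies $w(x^{-1})=w(x)$. Write $w(X)=\sum_{x\in X}w(x)$, and let $\omega(X,Y)$ be the sum of $\min(w(x),w(xs))$ over all $(x,s)\in X\times S$ with $xs\in Y$. Then $\omega(X,Y)=\omega(Y,X)$. Since $w$ is a sum of indicators of left translates of $A$,
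\begin{equation}\label{eq:weighted}
\omega(F,F^c)\ge\kappa w(F)\qquad\text{whenever }|F|\le N.
\end{equation}

Partition the support of $w$ according to the value of $\lfloor u+\log_Hw\rfloor$, where $u$ is uniform in $[0,1]$. Points of weights $a,b>0$ are separated with probability at most $|\log_H(a/b)|$, and $\min(a,b)|\log(a/b)|\le a+b$. So the expected sum of $\omega(U,U^c)$ over the parts $U$ is at most $2|S|w(\Gamma)/\log H=\kappa w(\Gamma)/8$. Thus there is a nonempty symmetric set $U$, on which $w$ is positive and varies by a factor of at most $H$, with $\omega(U,U^c)\le\kappa w(U)/8$.

Let $D\subseteq U$ minimize $\omega(D,D^c)-\frac\kappa2w(D)$. Comparison with $U$ gives $w(D)\ge\frac34w(U)$. Hence $w(D\cap D^{-1})\ge\frac12w(U)$, and so $|U|\le2H|D\cap D^{-1}|$. For $F\subseteq D$ with $|F|\le N$, comparison with $D\setminus F$ gives
\[
\omega(F,D\setminus F)-\omega(F,D^c)\ge-\tfrac\kappa2w(F).
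\]
Adding \eqref{eq:weighted} yields $\omega(F,D\setminus F)\ge\frac\kappa4w(F)$, and therefore $|\partial_DF|\ge\frac{\kappa}{4H}|F|$.
\end{proof}

\subsection{A metric with prescribed balls}

\begin{lemma}\label{lem:metric}
Let $\{e\}=\Omega_0\subsetneq\Omega_1\subsetneq\cdots$ be finite symmetric sets with union $\Gamma$. There is a metric whose balls about $e$ are exactly the $\Omega_i$.
\end{lemma}

\begin{proof}
Choose $1=i_1<i_2<\cdots$ with $\Omega_{i_k}^2\subseteq\Omega_{i_{k+1}}$, and a strictly increasing real function $\phi$ with $\phi(0)=0$ and $\phi(i_k)=k+1$. Put $|g|=\phi(i(g))$, where $i(g)=\min\{i:g\in\Omega_i\}$. If $g,h\ne e$ and $i_k\le\max(i(g),i(h))<i_{k+1}$, then $|gh|\le k+3\le|g|+|h|$. So $|g^{-1}h|$ is the required metric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Theorem \ref{thm:ULA} and Lemma \ref{lem:sym}, there are $S,\kappa,b$ and numbers $m_N$ such that outside any finite set there is a nonempty $(S,\kappa,N)$-expander $D$ with $|D|\le m_N$ and $|D|\le b|D\cap D^{-1}|$. Call such a set an $N$-block.

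For nonempty finite $E,W\subseteq\Gamma$, let $\alpha_W(E)$ be the law of $xE\cap W$ for $x$ uniform in $WE^{-1}$. The families $\alpha(E)=(\alpha_W(E))_W$ lie in a compact metric space. Let $\alpha^N$ be a limit of $\alpha(D\cap D^{-1})$ along a sequence of $N$-blocks eventually avoiding every finite set. Choose $N_i\to\infty$ such that $\alpha^{N_i}$ converges to some $(\alpha_W)_W$. By repeating terms we arrange that $m_{N_i}=O(i)$.

Enumerate $\Gamma=\{g_1,g_2,\dots\}$ and let $W_i=\{e,g_1^{\pm1},\dots,g_i^{\pm1}\}$. Starting from $\Omega_0=\{e\}$, inductively choose an $N_i$-block $D_i$ disjoint from the earlier blocks and from $W_i^2\Omega_{i-1}$, and put
\[
E_i=D_i\cap D_i^{-1},\qquad\Omega_i=W_i\cup E_1\cup\dots\cup E_i.
\]
We make this choice so that $\alpha(E_i)$ is within $1/i$ of $\alpha^{N_i}$. Give $\Gamma$ the metric of Lemma \ref{lem:metric}. Since $N_i/b\le|E_i|=O(i)$, we have
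\begin{equation}\label{eq:small}
|W_i|+\max_{j\le i}|E_j|=o(|\Omega_i|).
\end{equation}
So the metric has bounded jumps. Given $N$, choose $i_0$ with $N_j\ge N$ for $j\ge i_0$. Then $D_{i_0}\cup\dots\cup D_i$ is an $(S,\kappa,N)$-expander of size at most $b|\Omega_i|$, and it contains all but $o(|\Omega_i|)$ points of $\Omega_i$. By Theorem \ref{thm:criterion}, every IBVT is nowhere amenable.

It remains to show that the partition which $\BVT_p$ induces on a nonempty finite set $W$ converges in law. The limit is a ``dead leaves'' partition: sample independent sets with law $\alpha_W$, and group the points of $W$ by the first sample containing them. Each sample contains a given point with probability at least $1/|W|$, so this is well defined.

Fix $L>1$ and $i_0$ with $W\subseteq W_{i_0}$. The sets $WE_i$, $i\ge i_0$, are pairwise disjoint. Let $i_1$ be least with $p|\Omega_{i_1}|\ge L$. By \eqref{eq:scale} and \eqref{eq:small}, the following hold with probability at least $1-|W|\exp(-L)-o(1)$ as $p\to0$:
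\begin{itemize}
\item $\Pi$ meets $g\Omega_{i_1}$ for every $g\in W$;
\item $\Pi$ avoids $W\big(\Omega_{i_1}\setminus(E_{i_0}\cup\dots\cup E_{i_1})\big)$;
\item $|\Pi\cap WE_i|\le1$ for $i_0\le i\le i_1$.
\end{itemize}
List in increasing order the $i\in[i_0,i_1]$ for which $\Pi\cap WE_i$ is a singleton $\{x_i\}$. Given this list, the sets $x_iE_i\cap W$ are independent with laws $\alpha_W(E_i)$. Extend their sequence by independent samples of $\alpha_W$. On the above event, the unique point of $\Pi$ nearest to $g\in W$ is the first $x_i$ with $g\in x_iE_i$. Coupling the first $k$ samples, we see that the total variation distance to the dead leaves partition is at most
\[
|W|\exp(-L)+|W|(1-1/|W|)^k+k\sup_{i\ge i_0}\|\alpha_W(E_i)-\alpha_W\|_1+o(1).
\]
Let $p\to0$, then $i_0\to\infty$, and finally $k,L\to\infty$.
\end{proof}

\section{Nowhere amenable tessellations of a Cayley graph}\label{sec:word}

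We now prove Theorem \ref{thm:B}. Here is an outline. In Section \ref{sec:lamps} we build lamp groups with \emph{cheap} and \emph{costly} generators, in which most elements of small cost lie near a small scale expander. In Section \ref{sec:groups} we place these lamps over the Grigorchuk group and take the product with a virtually free group of large growth, some of whose generators allow a cheap move at no extra length. In Section \ref{sec:balls} we show that a typical element of a large ball leaves many of these moves unused. The length spent on its last lamp is then just the cost of that lamp, and counting forces the lamp to be near the expander. Section \ref{sec:limit} passes to a limit.

\subsection{The lamps}\label{sec:lamps}
Osajda \cite{Os} constructed a finitely generated, residually finite, nonexact group $M$. By Theorem \ref{thm:ULA}, it has a finite symmetric generating set $S_M\ni e$ and nonempty finite $(S_M,\kappa,n)$-expanders $M_n$ for $n\ge1$. Put
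\[
Q=M\times M\times\ZZ,\qquad S=S_M\times S_M\times\{-1,0,1\}.
\]
A \textbf{path} of length $l$ is a sequence $e=\gamma_0,\dots,\gamma_l$ in $Q$ with steps $\gamma_{i-1}^{-1}\gamma_i\in S$. It \textbf{spans} $A\subseteq Q$ if $\gamma_i^{-1}\gamma_j\in A$ for some $i<j$.

Let $M_0=\{e\}$ and $T_0=0$. Choose integers $T_n$ such that $T_n-T_{n-1}$ exceeds twice the length of every element of $M_{n-1}\cup M_n$. For $n\geq1$ define
\[
A_n=(M_n\times M_n^{-1}\times\{T_n\})\cup(M_n^{-1}\times M_n\times\{-T_n\}).
\]
This set is symmetric. It is a disjoint union of left translates of the copies of $M_n$ in the first two factors, so it is an $(S,\kappa,n)$-expander. Each of its elements has length $T_n$, and is the endpoint of a path of length $T_n$ which visits all of $A_1,\dots,A_n$.

Fix $q=4|S|+1$ and $\sigma=(8+|S|)(2q+1)$, and choose integers $m_n$ with
\begin{equation}\label{eq:mn}
m_n\ge T_n+n,\qquad\sigma^{T_n}3^{1-m_n}\le2^{-n}.
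\end{equation}

\begin{lemma}\label{lem:module}
There are a finite $\FF_3[Q]$-module $V_n$ and a linear subspace $W_n\subseteq V_n$ such that:
\begin{enumerate}
\item $W_n+aW_n=V_n$ for every $a\in A_n$;
\item if a path $\gamma$ of length at most $m_n$ does not span $A_n$, then $\sum_i\gamma_iW_n$ has codimension at least $m_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a finite quotient $g\mapsto\bar g$ of $Q$ which is injective on $S^{m_n}$. Let $\mathcal U$ be the family of subsets $U$ of the quotient with $U^{-1}U\cap\bar A_n=\varnothing$. The group $Q$ acts on $\mathcal U$ by left translation. Let $V_n$ be the space of maps $\mathcal U\to\FF_3^{m_n}$, and let $W_n$ consist of those which vanish at every $U$ containing $\bar e$. Then $gW_n$ consists of the maps which vanish at every $U$ containing $\bar g$.

No $U\in\mathcal U$ contains both $\bar e$ and $\bar a$ with $a\in A_n$, which proves (1). In (2), the image of the path belongs to $\mathcal U$, and every element of $\sum_i\gamma_iW_n$ vanishes there.
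\end{proof}

For $I\subseteq\{1,2,\dots\}$ let $V_I=\bigoplus_{i\in I}V_i$ and $W_I=\bigoplus_{i\in I}W_i$. Let an involution $z$ act on $V_I$ by $-1$, and put
\[
L_I=\FF_3\times\big(V_I\rtimes(Q\times\langle z\rangle)\big),\qquad L_I^0=\FF_3\times(W_I\rtimes\langle z\rangle).
\]
Suppose that $I$ is finite. For a path $\gamma$ with steps $s_1,\dots,s_l$ we have
\begin{equation}\label{eq:path}
L_I^0s_1L_I^0\cdots s_lL_I^0=\FF_3\times\Big(\sum_{i=0}^l\gamma_iW_I\Big)\gamma_l\langle z\rangle.
\end{equation}
The \textbf{cost} $c(y)$ of $y\in L_I$ is the least length of a path for which this set contains $y$. It is finite by Lemma \ref{lem:module}(1). The kernel of $L_I\to Q$ has order $\nu=6|V_I|$, so at most $\nu|S|^l$ elements have cost $l$.

\subsection{The groups and their generators}\label{sec:groups}
Let $G$ be the first Grigorchuk group, with its four standard generating involutions, acting on the left on $\{0,1\}^{\mathbb N}$. We use the following classical facts (see \cite{Ne}). The group has subexponential growth and its orbits are dense. All sufficiently deep sections of a given element are trivial or standard generators.

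For a word in the generators, write $g_0=e,g_1,\dots$ for the values of its prefixes. Let $\xi=111\cdots$. Bartholdi and Erschler \cite[Proposition 4.4 and Lemma 4.9]{BE1} proved that, for some $\alpha<1$, the inverted orbits $\{g_0\xi,g_1\xi,\dots\}$ of words of length at most $r$ have size $O(r^\alpha)$, and that there are $\exp(O(r^\alpha))$ of them.

Let $G_0$ be the subgroup of elements acting trivially on some neighborhood of $\xi$. Put $X=G/G_0$, with base point $x_0=G_0$.

\begin{lemma}\label{lem:grig}
Every finite subset of $G_0$ has infinitely many common fixed points in $X$. Moreover, for fixed finite $P\subseteq X$ and each $r$, there is a family of $\exp(o(r))$ subsets of $X$, of size $o(r)$ uniformly, such that for every word of length at most $r$ the set $\bigcup_ig_iP$ lies in one of them.
\end{lemma}

\begin{proof}
A finite subset of $G_0$ acts trivially on an open set $U\ni\xi$, and so it fixes $gx_0$ whenever $g\xi\in U$. The orbit of $\xi$ meets $U$ in an infinite set.

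Among any six elements fixing $\xi$, two have the same section at a long prefix of $\xi$ and hence agree near $\xi$. So $X\to G\xi$ is at most five-to-one. Fix a word representing $e$ whose inverted orbit contains the image of $P$. Insert it at the start of the given word and after each letter. The new word has length $O(r)$, and the preimage of its inverted orbit contains $\bigcup_ig_iP$.
\end{proof}

In $L_I^X\rtimes G$, let $[y]_x$ be the configuration equal to $y$ at $x$ and trivial elsewhere, so that $g[y]_xg^{-1}=[y]_{gx}$. We identify $y\in L_I$ with $[y]_{x_0}$.

We shall choose pairwise disjoint sets $P_n\subseteq X\setminus\{x_0\}$ with $|P_n|=\dim W_n$, and bijections $f_n$ from $P_n$ to a basis of $W_n$. Let $f_I\in L_I^X$ equal $1\in\FF_3$ at $x_0$, equal $f_n$ on $P_n$ for $n\in I$, and be trivial elsewhere. Let $H_I\le L_I^X\rtimes G$ be generated by the following formal letters:
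\begin{itemize}
\item eight \textbf{cheap} letters, namely $e$, $z$, $f_I^{\pm1}$ and the generators of $G$;
\item the \textbf{costly} letters $s\in S$.
\end{itemize}
A word in these letters can be evaluated in every $H_I$. We continue to write $g_i$ for the images in $G$ of its prefixes. For $I'\subseteq I$ there is a letter-preserving surjection $H_I\to H_{I'}$. A word is trivial in $H_I$ if and only if it is trivial in $H_\varnothing$ and in $H_{\{n\}}$ for all $n\in I$.

\begin{lemma}\label{lem:far}
Given $P_1,\dots,P_{n-1}$ and $\ell$, one can choose $P_n$ so that every word of length at most $\ell$ which is trivial in $H_\varnothing$ is trivial in $H_{\{n\}}$.
\end{lemma}

\begin{proof}
Let $B$ be the ball of radius $\ell$ in $G$. By Lemma \ref{lem:grig}, we may choose $P_n$ among the points fixed by $B\cap G_0$, avoiding $Bx_0$ and the earlier sets.

Evaluate a word as in the statement in $H_{\{n\}}$. No site $g_ix_0$ equals a site $g_jx$ with $x\in P_n$. So at the sites $g_ix_0$ the configuration is the same as in $H_\varnothing$, and is trivial. Elsewhere it is, in additive notation,
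\[
\sum_{x\in P_n}\sum_j\eps_j[f_n(x)]_{g_jx},
\]
where $j$ runs over the positions of the letters $f_{\{n\}}^{\eps_j}$, $\eps_j=\pm1$. Triviality of the $\FF_3$-coordinate says that $\sum_j\eps_j\delta_{g_jx_0}=0$ modulo $3$. For $x\in P_n$, the map $g_jx_0\mapsto g_jx$ is well defined because $x$ is fixed by $B\cap G_0$. Hence each inner sum vanishes.
\end{proof}

Let $\Phi$ be the free product of two cyclic groups of the even order $q+1$. Call the nontrivial elements of the factors \textbf{syllables}, and the two involutions among them \textbf{tickets}. Let $|v|$ and $j(v)$ be the numbers of syllables and tickets in the normal form of $v\in\Phi$. Put $\Gamma_I=H_I\times\Phi$, with the generating set consisting of
\begin{itemize}
\item $(u,e)$, where $u$ is any letter;
\item $(u,v)$, where $u$ is a cheap letter and $v$ is a ticket;
\item $(e,v)$, where $v$ is a syllable which is not a ticket.
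\end{itemize}
This set is symmetric, contains the identity, and has at most $\sigma$ elements. We regard $S\subseteq L_I$ as a subset of $\Gamma_I$.

\subsection{Large balls}\label{sec:balls}
In this subsection $I$ is finite with largest element $n$, and the sets $P_i$, $i\in I$, are fixed. Radii are integers, and $B_r$ is the ball in $\Gamma_I$, which is empty for $r<0$. Let $c(w)$ and $\tau(w)$ be the numbers of costly and cheap letters in a word $w$.

\begin{lemma}\label{lem:length}
We have $(h,v)\in B_r$ if and only if some word $w$ for $h$ satisfies
\begin{equation}\label{eq:length}
|v|+c(w)+\big(\tau(w)-j(v)\big)_+\le r.
\end{equation}
\end{lemma}

\begin{proof}
Given $w$, interleave it with the normal form of $v$, pairing cheap letters with tickets in order until one of the two runs out. The length obtained is the left side of \eqref{eq:length}.

Conversely, write $(h,v)$ as a product of at most $r$ generators, $k$ of which are of the third kind. The first coordinates of the others form a word $w$ for $h$ with $c(w)+\tau(w)+k\le r$. Clearly $|v|\le\tau(w)+k$. Right multiplication by a syllable increases the number of non-tickets in a normal form by at most one, and right multiplication by a ticket does not increase it. Thus $|v|-j(v)\le k$, and \eqref{eq:length} follows.
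\end{proof}

Every $v$ can be extended by a syllable in at least $q$ ways, and this does not decrease $j(v)$. Hence
\begin{equation}\label{eq:growth}
q|B_r|\le|B_{r+1}|\quad(r\in\ZZ),\qquad|B_{r+1}|\le\sigma|B_r|\quad(r\ge0).
\end{equation}

For an integer $t\geq0$, define $B_r^t\subseteq B_r$ by replacing $\tau(w)$ with $\tau(w)+t$ in \eqref{eq:length}. These are the elements with $t$ cheap moves to spare. The shift of a binomial distribution in the next proof is modeled on proofs of ratio limit theorems such as that of Avez \cite{Av}.

\begin{lemma}\label{lem:spare}
For every $t$ we have $|B_r^t|/|B_r|\to1$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Let $a(l,j)$ count the $v\in\Phi$ with $|v|=l$ and $j(v)=j$. Then $a(l,j)=2q^l\,\PP[\Bin(l,1/q)=j]$ for $l\ge1$. Let $\beta(i,j)$ count the $h\in H_I$ which have a word $w$ with $c(w)+(\tau(w)-j)_+\le i$. Summing over $0\le j\le l\le r$,
\begin{equation}\label{eq:sums}
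|B_r|=\sum a(l,j)\beta(r-l,j),\qquad|B_r^t|\ge\sum a(l,j+t)\beta(r-l,j).
\end{equation}

An element counted by $\beta(r-l,j)$ has a word of length at most $r$, and its configuration $\phi$ satisfies $\sum_xc(\phi(x))\le r-l$. The number of such configurations supported in a given finite set $O$ is at most
\[
(2|S|)^{r-l}\Big(\sum_{y\in L_I}(2|S|)^{-c(y)}\Big)^{|O|}\le(2|S|)^{r-l}(2\nu)^{|O|}.
\]
Apply Lemma \ref{lem:grig} to the support of $f_I$, and use the subexponential growth of $G$. This gives $\beta(r-l,j)\le\exp(o(r))(2|S|)^{r-l}$, uniformly in $l$ and $j$. As $q>4|S|$,
\[
a(l,j)\beta(r-l,j)\le\exp(o(r))\,q^r\,2^{-(r-l)}\,\PP[\Bin(l,1/q)=j].
\]
Fix $\eta>0$. Since $|B_r|\ge q^r$, Hoeffding's inequality shows that the terms with $l<r/2$ or $|j-l/q|>\eta l$ contribute $o(|B_r|)$ to the first sum in \eqref{eq:sums}. On the remaining terms,
\[
\frac{a(l,j+t)}{a(l,j)}=\prod_{i=0}^{t-1}\frac{l-j-i}{(q-1)(j+i+1)}
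\]
is uniformly as close to $1$ as we wish, provided that $\eta$ is small and $r$ is large.
\end{proof}

As $I$ is finite, all configurations in $H_I$ have finite support. For $x\in P_i$ with $i\in I$,
\[
[z]_x\,f_I\,[z]_x\,f_I^{-1}=[-2f_i(x)]_x=[f_i(x)]_x.
\]
Dividing $f_I$ by these elements leaves $[1]_{x_0}$. Since $G$ is transitive on $X$, every element of the finite group $L_I^0$ is therefore a product of at most $t_0$ cheap letters, for some $t_0$. In particular $L_I\le H_I$.

For $g=(\phi\,g',v)\in\Gamma_I$, with $\phi\in L_I^X$ and $g'\in G$, the \textbf{last lamp} of $g$ is $y(g)=\phi(g'x_0)$. We have $g=g^\circ y(g)$, where $g^\circ$ is the unique element of $gL_I$ with trivial last lamp.

\begin{lemma}\label{lem:exchange}
Let $t=(m_n+2)t_0$. If $g\in B_r^t$ and $y'\in L_I$ has cost at most $m_n$, then
\[
g^\circ y'\in B_{r-c(y(g))+c(y')}.
\]
\end{lemma}

\begin{proof}
Take a word witnessing that $g\in B_r^t$, and delete the costly letters which act at the site $g'x_0$. At least $c(y(g))$ letters are deleted. The $G$-coordinate and the other lamps are unchanged, and the last lamp now lies in $L_I^0$. Append at most $t_0$ cheap letters to make it trivial. Then append a word for $y'$ with $c(y')$ costly letters and at most $(m_n+1)t_0$ cheap ones, and apply Lemma \ref{lem:length}.
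\end{proof}

\begin{proposition}\label{prop:stage}
For all sufficiently large $r$ and all $1\le k\le n$, there is an $(S,\kappa|S|^{-k},n)$-expander $D\subseteq B_{r+k}$ with $|B_r\setminus DS^k|\le3\cdot2^{-k}|B_r|$.
\end{proposition}

\begin{proof}
Write $T=T_n$ and $m=m_n$, and take $t$ from Lemma \ref{lem:exchange}. By Lemma \ref{lem:spare} we may assume that $|B_r\setminus B_r^t|\le2^{-n}|B_r|$.

Let $\widetilde A$ be the preimage of $A_n$ in $L_I$. It is a disjoint union of $\nu$ left translates of $A_n$. Each of its elements has cost $T$, by \eqref{eq:path}, Lemma \ref{lem:module}(1), and the existence of paths visiting $A_1,\dots,A_n$.

Let $n_y$ count the $g\in B_r^t$ with $y(g)=y$. By Lemma \ref{lem:exchange}, the sets $g^\circ\widetilde A$ for these $g$ are disjoint subsets of $B_{r-c(y)+T}$. So \eqref{eq:growth} gives
\begin{equation}\label{eq:ny}
\frac{n_y}{|B_r|}\le\frac{\sigma^Tq^{-c(y)}}{\nu}\quad\text{for all }y,\qquad
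\frac{n_y}{|B_r|}\le\frac{q^{T-c(y)}}{\nu|A_n|}\quad\text{if }c(y)\ge T.
\end{equation}

For each $y$ fix a path realizing its cost. Call $y$ \emph{good} if this path spans $A_n$ and has length at most $T+k$. A spanning path has length $T+i$ for some $i\ge0$, and it ends in $\bigcup_{j=0}^iS^jA_nS^{i-j}$. In particular, a good $y$ has $c(y)\ge T$ and lies in $S^k\widetilde AS^k$. Every other $y$ is of one of three types, and we bound the sum of $n_y/|B_r|$ over each.
\begin{enumerate}
\item The path is longer than $m$. At most $\nu|S|^l$ elements have cost $l$, so the sum is at most $\sigma^T\sum_{l>m}4^{-l}\le\sigma^T3^{-m}$.
\item The path has length $l\le m$ and does not span $A_n$. By \eqref{eq:path} and Lemma \ref{lem:module}(2), there are at most $3^{-m}\nu|S|^l$ such elements for each $l$. The sum is at most $2\sigma^T3^{-m}$.
\item The path spans $A_n$ and has length $T+i$ with $i>k$. There are at most $(i+1)|S|^i\nu|A_n|$ such elements for each $i$. By the second bound in \eqref{eq:ny}, the sum is at most $\sum_{i>k}(i+1)4^{-i}\le2^{-k}$.
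\end{enumerate}
By \eqref{eq:mn}, all but $3\cdot2^{-k}|B_r|$ elements $g\in B_r$ belong to $B_r^t$ and have a good last lamp. Let $D$ be the union of the sets $g^\circ S^k\widetilde A$ over these $g$. Each such $g$ lies in $DS^k$. The sets in the union are equal or disjoint, and each is a union of at most $|S|^k$ left translates of $\widetilde A$. Thus $D$ is an $(S,\kappa|S|^{-k},n)$-expander. Finally, the elements of $S^k\widetilde A$ have cost at most $T+k\le m$, so $D\subseteq B_{r+k}$ by Lemma \ref{lem:exchange}.
\end{proof}

\subsection{Passing to the limit}\label{sec:limit}
When a new index is added to $I$, there is a range of radii in which we have no control. As in Erschler's work on growth \cite{Er}, we use two groups whose uncontrolled ranges do not overlap.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $I_n=\{1\le i\le n:i\equiv n\bmod2\}$. Choose $P_1$ arbitrarily. Given $P_1,\dots,P_n$, choose $r_n\geq n$, larger than the previous $r_i$, such that Proposition \ref{prop:stage} holds in $\Gamma_{I_n}$ for all $r\ge r_n$. Then choose $P_{n+1}$ by Lemma \ref{lem:far} with $\ell=10r_n$.

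Let $\Delta_0$ and $\Delta_1$ be the groups $\Gamma_I$ for $I$ the even and the odd positive integers, respectively. Put $\Delta=\Delta_0\times\Delta_1$. Generate $\Delta\times\Lambda$ by the Cartesian product of our two generating sets and a finite symmetric generating set of $\Lambda$ containing $e$. Its ball $B_r$ is the product of the three balls of radius $r$.

Fix $k$. Let $r_n\le r\le r_{n+1}$ with $n\ge k$, and let $\epsilon\in\{0,1\}$ be the parity of $n$. The sets $P_{n+2},P_{n+4},\dots$ were chosen with $\ell\ge10r_{n+1}$. Therefore $\Delta_\epsilon\to\Gamma_{I_n}$ restricts to a bijection between the balls of radius $5r_{n+1}$. Since $r+2k+1\le5r_{n+1}$, the conclusion of Proposition \ref{prop:stage} holds in $\Delta_\epsilon$ for these $r,k,n$.

Let $D$ be the product of the resulting expander with the balls of radius $r$ in the other two factors. Let $S'$ be the union of the copies of $S$ in $\Delta_0$ and $\Delta_1$. Then $D$ is an $(S',\kappa|S|^{-k},n)$-expander, and
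\[
|D|\le\sigma^k|B_r|,\qquad|B_r\setminus D(S')^k|\le3\cdot2^{-k}|B_r|.
\]
Here $k$ is arbitrary, and $n\to\infty$ as $r\to\infty$. So the balls are carried by small scale expanders, and Theorem \ref{thm:criterion} applies.
\end{proof}

\section{Amenable tessellations of nonexact groups and questions}

The next proposition completes the proof of Theorem \ref{thm:C}, since $\Phi$ is a direct factor of $\Delta$. The growth estimates in its proof are versions of well-known arguments of Coornaert \cite{Co} and of Dal'bo, Otal and Peign\'e \cite{DOP}.

\begin{proposition}\label{prop:free}
Let $\Gamma=\Gamma_1*\Gamma_2$, with both factors nontrivial and finitely generated. Every word metric on $\Gamma$ has hyperfinite balls. If $\Gamma$ has exponential growth and $\Lambda$ is finitely generated, then some word metric on $\Lambda\times\Gamma$ has hyperfinite balls.
\end{proposition}

\begin{proof}
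Let $m(g)$ be the number of syllables of $g$. For $i\leq m(g)$ let $g_i$ be the product of the first $i$ of them, with $g_i=e$ for $i\le0$. Call $g_i$ a prefix and $g_i^{-1}g$ a suffix of $g$. Expanding each generator of a geodesic word for $g$ into syllables gives a walk through every prefix. So there is a constant $c$ with
\begin{equation}\label{eq:prefix}
|g_i|+|g_i^{-1}g|\le|g|+c.
\end{equation}

Let $\omega$ be the exponential growth rate. By submultiplicativity, at least $\omega^l$ elements have length $l$. Fix $y_i\in\Gamma_i\setminus\{e\}$. Given $|g|=l\le r$ and $h\in B_{r-l}$, choose $y\in\{e,y_1,y_2\}$ such that $g$ is a prefix of $gyh$. By \eqref{eq:prefix}, prefixes of one element which have equal length are within distance $c$. Thus $(g,h)\mapsto gyh$ is boundedly many-to-one into $B_{r+O(1)}$, and
\begin{equation}\label{eq:pure}
|B_{r-l}|\le C\omega^{-l}|B_r|
\end{equation}
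for a constant $C$. By \eqref{eq:prefix} again, the proportion of elements of $B_r$ with a given suffix $v$ is $O(\omega^{-|v|})$.

Next, $\sum_{x\in\Gamma_1}\omega^{-|x|}$ is finite. Otherwise $\sum_{x\in\Gamma_1\setminus\{e\}}\theta^{-|xy_2|}\ge1$ for some $\theta>\omega$. The elements $xy_2$ freely generate a semigroup, so $\sum_{g\in\Gamma}\theta^{-|g|}$ would diverge, which is impossible. The same holds for $\Gamma_2$. Hence $\sum_{m(v)\le k}\omega^{-|v|}<\infty$ for every $k$, by \eqref{eq:prefix}.

Fix $S$ and $\eps$. Let $k$ bound $m$ on $S$, and take an integer $n>k/\eps$. For a uniformly random residue $u$ modulo $n$, let $i(g)$ be the largest integer at most $m(g)-k$ which is congruent to $u$, and put $\pi(g)=g_{i(g)}$. For $s\in S$ we have $|m(gs)-m(g)|\le k$, and $(gs)_i=g_i$ for $i\le m(g)-k$. So each pair is cut with probability at most $\eps$, and some $u$ cuts at most $\eps|S||B_r|$ pairs in $B_r$.

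The suffix $\pi(g)^{-1}g$ has at most $k+n$ syllables. So there is a finite $K\ni e$, independent of $r$ and $u$, with $\pi(g)\in gK$ for all but $\eps|B_r|$ elements $g\in B_r$. Redefining $\pi(g)=g$ at the exceptions shows that $B_r$ is $(S,3|S|\eps,K)$-hyperfinite.

For the last assertion, choose a finite symmetric generating set of $\Lambda$, and then one of $\Gamma$ whose growth rate $\omega$ exceeds the size of the first. Generate $\Lambda\times\Gamma$ by their union. By \eqref{eq:pure}, the proportion of a ball with first coordinate $h$ is at most $C\omega^{-|h|}$, which is summable over $\Lambda$. So there is a finite $K_0\subseteq\Lambda$ containing the first coordinate of all but an $\eps$-proportion of each ball. Given a finite symmetric $S\subseteq\Lambda\times\Gamma$, let $\pi$ witness hyperfiniteness of the ball of radius $r$ in $\Gamma$, for the projection of $S$ and the constant $\eps/(|K_0||S|)$. Send $(h,g)$ to $(e,\pi(g))$ if $h\in K_0$, and to itself otherwise. This map moves points a bounded distance and cuts at most $(1+2|S|)\eps|B_r|$ pairs.
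\end{proof}

Our construction leaves two problems open. It relies on a special choice of generators, and on a limit in the space of marked groups.

\begin{question}
Does every infinite finitely generated group have a word metric with hyperfinite balls?
\end{question}

\begin{question}
Can a word metric on a finitely presented group have a nonamenable IBVT?
\end{question}

\end{document}
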